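\documentclass[12pt]{article}

\usepackage{times}
\usepackage{fullpage}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Cov}{\mathrm{Cov}}

\begin{document}

\title{Tsirelson's bound from local orthogonality\\ via semidefinite programming}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Local orthogonality is the principle that pairwise exclusive events in a Bell experiment have total
probability at most one. It constrains a two-party correlation only after that correlation is placed
in a product with others. Since 2013 it has been known to limit the CHSH value to about $2.883$, and
it has been open whether it can account for the quantum limit $2\sqrt2\approx 2.828$.

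We show that it does, in every theory that contains the quantum correlations. For each box with CHSH
value above $2\sqrt2$ there is a multiparty quantum box whose product with a single copy of it violates
local orthogonality. The same argument recovers the whole set of quantum correlators in the CHSH
scenario, and macroscopic locality for all two-party boxes with two settings per party. These results
follow from a product theorem: on the CHSH events, the Lov\'asz semidefinite relaxation of local
orthogonality becomes exact once a quantum factor is allowed.
\end{abstract}

\section{Introduction}
A recurring question in the study of nonlocality is why the CHSH expression, which no-signalling allows
to reach $4$ \cite{PR94}, stops at Tsirelson's bound $2\sqrt2$ \cite{Tsi80}. Several principles have
been offered as an answer, and they get much of their strength from applying to many independent
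devices at once. Here are three of them.

\paragraph{Communication Complexity}
A bounded number of bits should not be enough to compute every distributed function. This rules out
CHSH values above $4\sqrt{2/3}\approx3.266$ \cite{BBL06}.

\paragraph{Information Causality}
A message of $k$ bits should give access to at most $k$ bits of a remote database. This yields
Tsirelson's bound \cite{PPK09}. See \cite{GM26,PW26} for recent work on how much more it yields.

\paragraph{Local Orthogonality}
Call two events exclusive if some party uses the same setting in both and gets different outcomes.
Fritz et al.\ \cite{FSA13} propose that pairwise exclusive events should have total probability at
most one. Unlike the other two, this principle is formulated for any number of parties.

\medskip
Local orthogonality bounds the weight of a clique in a graph, and independent devices correspond to a
graph product. It is therefore a natural target for the semidefinite programming approach to product
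theorems, as set out by Mittal and Szegedy \cite{MS07} and Lee and Mittal \cite{LM08}: pass to a
semidefinite relaxation, and control products by tensoring dual solutions. The relaxation here is the
Lov\'asz theta function \cite{Lov79}, which on the CHSH events gives exactly Tsirelson's bound
\cite{CSW14}. The difficulty is to show that some product of Bell experiments attains the relaxed
value. Earlier work has approached this from three sides.

\paragraph{Copies of the Box}
One copy of a two-party box never violates local orthogonality. Two copies give the bound of about
$2.883$ \cite{FSA13,Cab13}. The limit of many copies is a Shannon capacity problem
\cite{SFA14,AFLS15} that has not been solved. We know of no better bound from local orthogonality,
with or without the help of other boxes.

\paragraph{Complementary Experiments}
Yan \cite{Yan13} observed that the theta bound follows if the experiment is paired with a quantum
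experiment whose exclusivity graph is the complement of its own. This was developed in
\cite{ATC14,AFLS15}. In a related vein, Cabello \cite{Cab14} obtains Tsirelson's bound by postulating
further sharp measurements on pairs of systems. These arguments use an exclusivity principle for
general measurements, which is a stronger assumption than local orthogonality, because the added
measurements do not form a Bell experiment.

\paragraph{Bell Realizations}
One might hope to realize the complementary graph by events of a Bell experiment. However, the
division into parties imposes extra constraints. Already for the pentagon, Bell inequalities with one
event per vertex fall short of the theta bound \cite{SBBC13,RDL14}.

\medskip
We follow Yan's pairing, and show that for CHSH the complementary experiment can be approximated as
closely as desired by a Bell experiment, if we use many parties and many events per vertex.
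Consequently, {\em no theory that contains the quantum correlations and satisfies local orthogonality
can exceed Tsirelson's bound}. The main new ingredient is a way to distribute a quantum state so that
commuting observables from a finite group are measured by disjoint sets of parties. To reach a finite
group we use a geometric coincidence: the commutation relations that we need are those of the
reflections in the faces of a hyperbolic polyhedron.

Our argument uses the quantum box in an essential way. We do not decide whether copies of the
superquantum box alone would suffice.

\section{Preliminaries}
We write $A\succeq0$ if $A$ is symmetric and positive semidefinite, and $A\bullet B$ for
$\sum_{i,j}A[i,j]B[i,j]$. Norms of vectors are Euclidean and norms of matrices are operator norms.

A {\em box} has finitely many parties, each with finitely many settings and outcomes. For every choice
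of settings it gives a distribution on outcomes, and the marginal on any set of parties depends only
on the settings of those parties. A box is {\em quantum} if it arises from local projective
measurements on a finite-dimensional pure state. The {\em product} $P\times Q$ has the parties of $P$
together with the parties of $Q$, and the two boxes behave independently.

An {\em event} specifies a setting and an outcome for each party in some set. Two events are
{\em exclusive} if they give some party the same setting and different outcomes. We call a set of
pairwise exclusive events a {\em bundle}, and the sum of their probabilities its {\em weight}. A box
satisfies {\em local orthogonality} if every bundle has weight at most one. In \cite{FSA13} events
involve all the parties. This makes no difference, as we can give each missing party a fixed setting
and list all of its outcomes.

Two bundles are exclusive if every event of one is exclusive with every event of the other. A union of
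pairwise exclusive bundles is again a bundle. If $E$ is a bundle of $P$ and $F$ is a bundle of $Q$,
then the conjunctions of an event of $E$ with an event of $F$ form a bundle $E\times F$ of
$P\times Q$, whose weight is the product of the two weights.

Our bundles will come from {\em decision trees}. A decision tree repeatedly picks a new party and a
setting, depending on the outcomes so far, and finally outputs $\pm1$. Each path from the root to a
leaf is an event. Distinct paths are exclusive, as one sees at the node where they separate. Given
several trees, a {\em joint path} consists of one path from each, no two of which have a party in
common. It is again an event, and distinct joint paths are exclusive.

Finally, a {\em theory} is a set of boxes that is closed under products. It {\em extends quantum
theory} if it contains all quantum boxes, and it satisfies local orthogonality if all its boxes do.
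The almost quantum correlations \cite{NGHA15} have both properties, so such a theory can be strictly
larger than quantum theory.

\section{Product rule with a quantum factor}
We first recall the relaxation and its product rule, and then prove that the resulting bound is
attained.

Let $G$ be a graph with non-negative vertex weights $p$, and let $J[i,j]=\sqrt{p_ip_j}$. We think of
the vertices as bundles and of the edges as exclusive pairs. Define
\begin{align*}
\vartheta(G,p)=&\max_X\ J\bullet X \mbox{ such that}\\
& I\bullet X=1\\
& X[i,j]=0 \mbox{ for all distinct non-adjacent } i,j\\
& X\succeq0.
\end{align*}
This is the weighted Lov\'asz number of the complement of $G$. It is at least the weight of any clique
$C$: take $X=vv^T$, with $v$ the unit vector proportional to $\sqrt p$ on $C$ and zero elsewhere. The
dual program is
\begin{align*}
\vartheta(G,p)=&\min_{\lambda,Z}\ \lambda \mbox{ such that}\\
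& Z[i,i]=\lambda \mbox{ for all } i\\
& Z[i,j]=0 \mbox{ for all adjacent } i,j\\
& Z-J\succeq0.
\end{align*}
Both programs are strictly feasible, so their values agree and are attained. Let $G_1\times G_2$ be
the graph on pairs of vertices in which two pairs are adjacent if they are adjacent in at least one
coordinate.

\begin{theorem}[Lov\'asz \cite{Lov79}]
\label{lovasz}
$\vartheta(G_1\times G_2,p_1\otimes p_2)\le\vartheta(G_1,p_1)\,\vartheta(G_2,p_2)$.
\end{theorem}

\begin{proof}
We use the averaging argument of \cite{MS07,LM08}. Let $Z_1,Z_2$ be optimal dual solutions. Both
$Z_i-J_i$ and $Z_i+J_i$ are positive semidefinite, and hence so is
$$
Z_1\otimes Z_2-J_1\otimes J_2=\tfrac12(Z_1-J_1)\otimes(Z_2+J_2)+\tfrac12(Z_1+J_1)\otimes(Z_2-J_2).
$$
The matrix $Z_1\otimes Z_2$ has the required diagonal and vanishes on adjacent pairs.
\end{proof}

Any family of bundles of a quantum box has $\vartheta\le1$. Indeed, bundles correspond to projectors
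$\Pi_i$, and exclusive bundles to orthogonal projectors. If $\phi$ is the state, we can take $Z$ to be
the real part of the Gram matrix of the vectors $\Pi_i\phi/\|\Pi_i\phi\|$, using a new orthogonal unit
vector whenever $\Pi_i\phi=0$. By Theorem~\ref{lovasz}, then, pairing the vertices of $G$ with bundles
of a quantum box never produces a clique of weight more than $\vartheta(G,p)$.

Our main theorem says that this is tight for the graph that arises from CHSH. Let $M$ be the graph on
$\Z_8$ in which $i$ and $j$ are adjacent when $j-i\in\{3,4,5\}$.

\begin{theorem}
\label{main}
Let $E_0,\ldots,E_7$ be bundles of a box $P$, with weights $p_0,\ldots,p_7$, such that $E_i$ and $E_j$
are exclusive whenever $i,j$ are adjacent in $M$. For every $\epsilon>0$ there is a quantum box $Q$
such that $P\times Q$ has a bundle of weight at least $\vartheta(M,p)-\epsilon$.
\end{theorem}

The proof rests on two lemmas. An {\em involution} will mean a real symmetric matrix whose square is
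the identity.

\begin{lemma}
\label{bell}
Let $S_0,\ldots,S_{m-1}$ be involutions that generate a finite group, and let $\xi$ be a unit vector.
There are a quantum box and decision trees $T_0,\ldots,T_{m-1}$ with the following property. For every
set $C$ such that the $S_i$ with $i\in C$ commute, and every $o\in\{\pm1\}^C$, the joint paths of
$(T_i)_{i\in C}$ with outputs $o$ have total probability
$$
\Big\|\prod_{i\in C}\frac{I+o_iS_i}{2}\,\xi\Big\|^2.
$$
\end{lemma}

\begin{lemma}
\label{finite}
Let $(U_i)_{i\in\Z_8}$ be involutions on $\R^d$, $d\ge2$, such that each $U_i$ commutes with $U_{i+1}$
and $U_{i+2}$. For every $\delta>0$ there are involutions $(S_i)_{i\in\Z_8}$ on some $\R^D$ that
satisfy these commutation relations and generate a finite group, and an isometry $V:\R^d\to\R^D$,
such that $\|S_iV-VU_i\|\le\delta$ for all $i$.
\end{lemma}

We first derive the theorem from the lemmas.

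\begin{proof}[Proof of Theorem~\ref{main}]
Write an optimal primal solution as the Gram matrix of $x_0,\ldots,x_7\in\R^8$. Let
$f_i=x_i/\|x_i\|$, or $f_i=0$ if $x_i=0$. Then $f_i$ is orthogonal to $f_{i+1}$ and $f_{i+2}$. We may
assume $\vartheta(M,p)>0$, and we let $\psi$ be the unit vector in the direction of
$\sum_i\sqrt{p_i}\,x_i$. As $\sum_i\|x_i\|^2=1$, the Cauchy--Schwarz inequality gives
\begin{equation}
\label{handle}
\vartheta(M,p)=\Big(\sum_i\sqrt{p_i}\,\|x_i\|\,\ip{f_i}{\psi}\Big)^2\le\sum_ip_i\ip{f_i}{\psi}^2.
\end{equation}

The involutions $U_i=I-2f_if_i^T$ satisfy the hypothesis of Lemma~\ref{finite}, and
$$
\frac{I-U_i}2\cdot\frac{I+U_{i+1}}2\cdot\frac{I+U_{i+2}}2=f_if_i^T.
$$
Take $S_i$ and $V$ from that lemma, and let $Q$ be the box given by Lemma~\ref{bell} for $\xi=V\psi$.
Let $F_i$ be the bundle of joint paths of $T_i,T_{i+1},T_{i+2}$ with outputs $(-1,+1,+1)$. Since
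$S_i,S_{i+1},S_{i+2}$ commute, its weight is
$$
q_i=\Big\|\frac{I-S_i}2\cdot\frac{I+S_{i+1}}2\cdot\frac{I+S_{i+2}}2\,V\psi\Big\|^2.
$$
Moving $V$ past the three factors changes this vector by at most $3\delta/2$ in norm, and so
$q_i\ge\ip{f_i}{\psi}^2-3\delta$.

Now consider the eight bundles $E_i\times F_i$. If $i,j$ are adjacent in $M$, then $E_i$ and $E_j$ are
exclusive. For any other distinct $i,j$ we may assume $j\in\{i+1,i+2\}$. The tree $T_j$ then outputs
$+1$ in every event of $F_i$ and $-1$ in every event of $F_j$, so $F_i$ and $F_j$ are exclusive. The
union of the $E_i\times F_i$ is therefore a bundle. By (\ref{handle}) its weight is
$$
\sum_ip_iq_i\ge\vartheta(M,p)-3\delta\sum_ip_i,
$$
and it remains to take $\delta$ small.
\end{proof}

\subsection{Distributing the measurements}
The idea for Lemma~\ref{bell} is to encrypt $\xi$ with $m$ successive random group elements, kept in
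superposition. The tree $T_j$ learns what the first $j$ keys have done to $S_j$, and then carries out
its measurement on the next key. Tracking an observable through layers of random corrections is
familiar from Vaidman's instantaneous measurements \cite{Vai03}. Here we need in addition that the trees
of commuting observables never meet.

\begin{proof}[Proof of Lemma~\ref{bell}]
Let $\Gamma$ be the group generated by the $S_i$. There is a party $K_i$ for each $i$, and a party
$R_{i,j,u}$ for each $i<j$ and $u\in\Gamma$. Each of them holds a register with orthonormal basis
indexed by $\Gamma$. One more party, which is never queried, holds the space containing $\xi$. For
$g=(g_0,\ldots,g_{m-1})\in\Gamma^m$ write $h_i=g_{i-1}\cdots g_0$, with $h_0=I$. The shared state is
$$
|\Gamma|^{-m/2}\sum_{g\in\Gamma^m}\ \bigotimes_i\ket{g_i}_{K_i}\ \otimes
\bigotimes_{i<j,\ u\in\Gamma}\ket{g_iug_i^{-1}}_{R_{i,j,u}}\ \otimes\ h_m\xi .
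$$
Each party $R_{i,j,u}$ has two settings. One is the standard basis, and the other is the Fourier basis
with respect to a fixed numbering of $\Gamma$ by $\Z_{|\Gamma|}$. The tree $T_j$ has three stages.

\begin{enumerate}
\item (Read) Put $u_{j,0}=S_j$. For $i=0,\ldots,j-1$, measure $R_{i,j,u_{j,i}}$ in the standard basis
and call the outcome $u_{j,i+1}$. Let $v_j=u_{j,j}$. If $v_j^2\ne I$, which happens with probability
zero, stop and output $+1$.
\item (Erase) Measure in the Fourier basis all the $R_{j,k,u}$ such that $k>j$ and $uv_j\ne v_ju$.
The contents of these registers are functions of $g_j$. So, apart from a constant factor, the
measurements multiply the term indexed by $g$ by a phase $\chi_j(g_j)$, where the function $\chi_j$ is
determined by $v_j$ and the outcomes.
\item (Measure) Measure on $K_j$ the $\pm1$-valued observable $O_j$ defined by
$$
O_j\ \chi_j(\gamma)\ket{\gamma}=\chi_j(\gamma v_j)\ket{\gamma v_j}\qquad(\gamma\in\Gamma),
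$$
and output the result.
\end{enumerate}
The party $K_j$ has one setting for each of the finitely many possible pairs $(v_j,\chi_j)$.

Fix a set $C$ as in the statement. Different trees read different parties, so we may first carry out
the read stage of every $T_j$ with $j\in C$. Fix outcomes of positive probability. The terms that
survive are indexed by the non-empty set
$$
\Omega=\{g\in\Gamma^m:\ g_iu_{j,i}g_i^{-1}=u_{j,i+1}\mbox{ for all } j\in C \mbox{ and } i<j\}.
$$
For $g\in\Omega$ and $j\in C$, induction on $i$ gives $u_{j,i}=h_iS_jh_i^{-1}$. If $i<j$ are both in
$C$, then $v_i$ and $u_{j,i}$ are the conjugates of $S_i$ and $S_j$ by the same element $h_i$. Hence
\begin{equation}
\label{commute}
v_iu_{j,i}=u_{j,i}v_i .
\end{equation}
It follows that $T_i$ does not erase the register $R_{i,j,u_{j,i}}$ that $T_j$ has read. This was the
only way in which two trees could use the same party, so all the trees in $C$ can run to the end.

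Fix also the outcomes of the erase stages, and let $\tau$ denote all the outcomes so far. The
unnormalized state of the remaining parties is $\Phi\xi$, where $\Phi$ is the linear map
$$
\Phi\zeta=c\sum_{g\in\Omega}\Big(\prod_{j\in C}\chi_j(g_j)\Big)\ \ket g\otimes\ket{r(g)}\otimes h_m\zeta .
$$
Here $c$ is a constant and $r(g)$ lists the contents of the unmeasured $R$ registers. The vectors
$\ket g$ are orthonormal and $h_m$ is orthogonal, so $\|\Phi\zeta\|^2=\Pr[\tau]\,\|\zeta\|^2$ for every
$\zeta$.

For $i\in C$, consider the map that replaces $g_i$ by $g_iv_i$. It is its own inverse, and by
(\ref{commute}) it maps $\Omega$ to itself. It does not change $r(g)$, since every register
$R_{i,k,u}$ with $uv_i\ne v_iu$ has been erased. On $\Omega$ it replaces $h_m$ by $h_mS_i$, since
$v_ih_i=h_iS_i$. Reindexing the sum by this map shows that
$$
O_i\Phi=\Phi S_i .
$$
Thus the probability of seeing $\tau$ followed by the outputs $o$ is
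$$
\Big\|\prod_{i\in C}\frac{I+o_iO_i}2\,\Phi\xi\Big\|^2
=\Pr[\tau]\ \Big\|\prod_{i\in C}\frac{I+o_iS_i}2\,\xi\Big\|^2 .
$$
Summing over $\tau$ proves the lemma.
\end{proof}

\subsection{Passing to a finite group}
The keys above are uniformly distributed on $\Gamma$, which is why the group must be finite.
Lemma~\ref{finite} is a statement about representations of the group
$$
W=\big\langle\, s_i\ (i\in\Z_8)\ :\ s_i^2=1,\ \ s_is_{i+1}=s_{i+1}s_i,\ \ s_is_{i+2}=s_{i+2}s_i\,\big\rangle .
$$
We need two published results about a convex polyhedron in hyperbolic $3$-space $\mathbb H^3$ that has
finitely many faces, finite volume, and only right dihedral angles.
\begin{enumerate}
\item (Poincar\'e; see \cite[Section 7.1]{Rat06}) The reflections in the faces generate a discrete
group with the polyhedron as a fundamental domain. Its defining relations are that each reflection has
order two and that reflections in adjacent faces commute.
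\item (Agol \cite{Ago08}) This group has a torsion-free subgroup $H$ of finite index such that
$\mathbb H^3/H$ fibers over the circle, with fiber a connected surface of finite type.
\end{enumerate}

In the upper half-space model, take the four vertical planes over the sides of the square $[-1,1]^2$,
and the four hemispheres of radius $\sqrt2$ centered at its corners. Consider the polyhedron that lies
over the square and outside the hemispheres. Number its eight faces cyclically, so that sides and
corners alternate.

A hemisphere is orthogonal to the two planes through its center. Neighboring planes are orthogonal.
Neighboring hemispheres are orthogonal too, as $(\sqrt2)^2+(\sqrt2)^2=2^2$. No other two faces meet in
$\mathbb H^3$. So face $i$ meets exactly the faces $i\pm1$ and $i\pm2$, always at a right angle. The
four open discs under the hemispheres cover the square except for the origin. The polyhedron therefore
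reaches the boundary only at $0$ and $\infty$, and it has finite volume but is not compact.

By the first result its reflection group is $W$. The fiber in the second result is not compact, so its
fundamental group is free. We conclude that $W$ has a subgroup of finite index
$$
H=N\rtimes\langle t\rangle,\qquad N \mbox{ free of finite rank},\quad \langle t\rangle\cong\Z .
$$
From here the lemma is an instance of the property that Lubotzky and Shalom call FD \cite{LS04}. We
give a direct proof along their lines, using an argument of Lax \cite{Lax71} for the first step.

\begin{proof}[Proof of Lemma~\ref{finite}]
Let $\pi$ be the representation of $W$ with $\pi(s_i)=U_i$. Call a subgroup $L\le W$ {\em good} if,
for every finite subset of $L$, there are an orthogonal representation $\sigma$ of $L$ with finite
image and an isometry $V$ that make the error $\|\sigma(w)V-V\pi(w)\|$ as small as we like on that
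subset. The error of a product is at most the sum of the errors, and $w$ and $w^{-1}$ have the same
error, so it is enough to check generators. We show in turn that $N$, $H$ and $W$ are good. The lemma
then follows with $S_i=\sigma(s_i)$.

\medskip\noindent{\em The group $N$.}
Partition the unit sphere of $\R^d$ into $n$ cells of equal measure and diameter at most $\kappa$, and
pick a point $z_k$ in each cell. Let $w$ be a free generator. The image under $\pi(w)$ of any $\ell$
cells meets at least $\ell$ cells. By Hall's theorem there is a permutation $k\mapsto k'$ with
$\|\pi(w)z_k-z_{k'}\|\le2\kappa$. Let $\sigma(w)$ send the basis vector $e_k$ to $e_{k'}$. As $N$ is
free, this defines a representation with finite image.

Put $V_0z=\sqrt{d/n}\,\sum_k\ip z{z_k}e_k$. Then $\|\sigma(w)V_0-V_0\pi(w)\|\le2\kappa\sqrt d$ for each
generator. As $\kappa\to0$, the matrix $V_0^TV_0=(d/n)\sum_kz_kz_k^T$ tends to $I$. So the isometry
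$V=V_0(V_0^TV_0)^{-1/2}$ also has errors tending to zero.

\medskip\noindent{\em Induced representations.}
Suppose that $L$ has finite index in $L'\le W$, with left coset representatives $r_j$, and that
$\sigma$ is a representation of $L$ with finite image. The induced representation of $L'$ is
$$
\tilde\sigma(w)(e_j\otimes z)=e_{j'}\otimes\sigma(l)z,\qquad\mbox{where } wr_j=r_{j'}l,\ \ l\in L .
$$
Its image is finite as well. For an isometry $V$ and a set $\Lambda$ of indices, define the isometry
$$
\tilde Vz=|\Lambda|^{-1/2}\sum_{j\in\Lambda}e_j\otimes V\pi(r_j)^{-1}z .
$$
If $j$ and $j'$ both lie in $\Lambda$, then block $j'$ of $\tilde\sigma(w)\tilde V-\tilde V\pi(w)$ is
\begin{equation}
\label{block}
|\Lambda|^{-1/2}\,\big(\sigma(l)V-V\pi(l)\big)\,\pi(r_j)^{-1}.
\end{equation}

\medskip\noindent{\em The group $H$.}
Fix a large integer $b$. Choose $\sigma$ and $V$ for $N$ with error at most $1/b$ on all the elements
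$t^{-j}wt^j$, where $w$ is a free generator and $0\le j<b$. Conjugation by $t$ permutes the finitely
many homomorphisms from $N$ to the finite group $\sigma(N)$. Hence there is an $a>b$ with
$\sigma(t^awt^{-a})=\sigma(w)$ for all $w\in N$, and $\sigma$ extends to
$L=N\rtimes\langle t^a\rangle$ by $\sigma(t^a)=I$.

Induce to $H$, with $r_j=t^j$ for $0\le j<a$ and $\Lambda=\{0,\ldots,b-1\}$. For a generator $w$ of $N$
we have $j'=j$ and $l=t^{-j}wt^j$, so by (\ref{block}) the error is at most $1/b$. For $w=t$ and
$j\in\Lambda$ we have $j'=j+1$ and $l=1$. Only blocks $0$ and $b$ contribute, and the error is at most
$\sqrt{2/b}$.

\medskip\noindent{\em The group $W$.}
Induce from $H$ to $W$, with $\Lambda$ the set of all indices. Only finitely many elements $l$ arise
from the generators $s_i$, and they do not depend on $\sigma$. Since $H$ is good, (\ref{block}) shows
that $W$ is good.
\end{proof}

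It is natural to ask whether shared randomness could take the place of $Q$ in Theorem~\ref{main}. It
cannot. The Popescu--Rohrlich box \cite{PR94} has eight events as in the theorem with $p_i=1/2$, and
the solution displayed in the next section has value $4-2\sqrt2>1$. Yet this box satisfies local
orthogonality \cite{FSA13}, and by conditioning on the shared randomness so does its product with any
classical box.

\section{Applications}
We now use Theorem~\ref{main} to constrain theories that extend quantum theory and satisfy local
orthogonality. We first treat correlators, and then boxes with arbitrary marginals and outcomes.

\subsection{Tsirelson's bound}
Tsirelson \cite{Tsi87} showed that numbers $c_{xy}$ are the correlators $\langle A_xB_y\rangle$ of a
two-party quantum box with outcomes $\pm1$ if and only if $c_{xy}=\ip{u_x}{v_y}$ for some real unit
vectors. For $x,y\in\{0,1\}$ and $c_{xy}\in[-1,1]$, this holds if and only if
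\begin{equation}
\label{tlm}
\pm\arcsin c_{00}\pm\arcsin c_{01}\pm\arcsin c_{10}\pm\arcsin c_{11}\le\pi
\end{equation}
for the eight choices with an odd number of minus signs \cite{Tsi87,Lan88,Mas03}.

We state the result for decision trees, as we will need this later. A two-party box is the case in
which each tree makes one query.

\begin{theorem}
\label{tsirelson}
Let $P$ be a box such that $P\times Q$ satisfies local orthogonality for every quantum box $Q$. Divide
the parties of $P$ into two groups. Let $A_0,A_1$ be decision trees on the first group and $B_0,B_1$
decision trees on the second. Then the correlators $c_{xy}=\langle A_xB_y\rangle$ are those of a
quantum box. In particular,
$$
c_{00}+c_{01}+c_{10}-c_{11}\le2\sqrt2 .
$$
\end{theorem}

\begin{proof}
Put $(C_0,C_1,C_2,C_3)=(A_0,B_0,A_1,-B_1)$ and $C_{k+4}=-C_k$, with indices in $\Z_8$. Let $E_k$ be the
bundle of joint paths on which $C_k=C_{k+1}=1$, and let $p_k$ be its weight. Then $E_k$ is exclusive
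with $E_{k+3}$, $E_{k+4}$ and $E_{k+5}$, and
$$
\langle C_kC_{k+1}\rangle=2(p_k+p_{k+4})-1 .
$$
Theorem~\ref{main} gives $\vartheta(M,p)\le1$. Adding a multiple of $I$ to an optimal dual solution, we
get a feasible $Z$ with unit diagonal. The condition $Z-J\succeq0$ is equivalent to
$$
\begin{bmatrix}1&\sqrt p^{\,T}\\ \sqrt p&Z\end{bmatrix}\succeq0 .
$$
So there are unit vectors $\phi,z_0,\ldots,z_7$ with $\ip\phi{z_k}^2=p_k$, such that $z_k$ and $z_l$
are orthogonal whenever $k,l$ are adjacent in $M$.

Let $L_k$ be the span of $z_{k-1}$ and $z_k$. It is orthogonal to $L_{k+4}$. We can thus choose
involutions $Y_k$, with $Y_{k+4}=-Y_k$, such that $Y_k$ is the identity on $L_k$. Let $y_k=Y_k\phi$.
Both $Y_k$ and $Y_{k+1}$ fix $z_k$ and negate $z_{k+4}$. They therefore agree on the plane spanned by
these two vectors, and they preserve its orthogonal complement. The projection of $\phi$ to this plane
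has squared norm $p_k+p_{k+4}$, so
$$
\ip{y_k}{y_{k+1}}\ge(p_k+p_{k+4})-(1-p_k-p_{k+4})=\langle C_kC_{k+1}\rangle .
$$
The $y_k$ are unit vectors and $y_4=-y_0$. The triangle inequality for angles now gives
$$
\sum_{k=0}^3\arccos\,\langle C_kC_{k+1}\rangle\ge\pi,
$$
which is (\ref{tlm}) with signs $(+,+,+,-)$. The other seven inequalities follow by negating the
outputs of some of the four trees.
\end{proof}

For a concrete example, take the noisy Popescu--Rohrlich box, with uniform marginals and
$c_{xy}=\eta(-1)^{xy}$. Here $p_k=(1+\eta)/4$. Let $X$ be the circulant matrix with first row
$$
\tfrac18\,\big(1,\ 0,\ 0,\ 2-\sqrt2,\ 3-2\sqrt2,\ 2-\sqrt2,\ 0,\ 0\big).
$$
The eigenvalues of $8X$ are $8-4\sqrt2$, $4-2\sqrt2$, $4\sqrt2-4$ and $0$, so $X$ is feasible. Its
value is $(1+\eta)(2-\sqrt2)$, which exceeds one exactly when $\eta>1/\sqrt2$. The two-copy argument
of \cite{FSA13} requires $\eta$ to exceed about $0.72$.

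\subsection{Macroscopic locality}
For a two-party box, consider the indicator variables of Alice's pairs $(x,a)$ and Bob's pairs
$(y,b)$, where $x,y$ are settings and $a,b$ are outcomes. The box determines the covariance of any two
of these variables, unless they belong to different settings of the same party. It is
{\em macroscopically local} \cite{NW10} if this partial covariance matrix has a positive semidefinite
completion.

\begin{theorem}
\label{ml}
In a theory that extends quantum theory and satisfies local orthogonality, every two-party box with
two settings per party, and any number of outcomes, is macroscopically local.
\end{theorem}

\begin{proof}
Let $P$ be such a box. For each setting, take a real function $\alpha_x(a)$ or $\beta_y(b)$ of the
outcome, with standard deviation $\mu_x$ or $\nu_y$. We claim that there are unit vectors $u_x,v_y$
with
\begin{equation}
\label{cov}
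\Cov(\alpha_x,\beta_y)=\mu_x\nu_y\ip{u_x}{v_y}\qquad\mbox{for all } x,y\in\{0,1\}.
\end{equation}

We may assume that the functions have mean zero. On setting $x$, Alice queries $n$ copies of $P$ and
normalizes $(\alpha_x(a_1),\ldots,\alpha_x(a_n))$ to a unit vector $\hat u$, using a fixed unit vector
if it is zero. Bob forms $\hat v$ in the same way. There are finitely many possible vectors, so by
Tsirelson's theorem there is a quantum box $Q_n$ with correlator $\ip{\hat u}{\hat v}$ on settings
$\hat u,\hat v$. They query it and output the results.

This describes four decision trees on a box of the theory, namely the product of $Q_n$ with $n$ copies
of $P$. By Theorem~\ref{tsirelson}, the four expected values of $\ip{\hat u}{\hat v}$ are inner
products of unit vectors, which we may take in $\R^4$. By the law of large numbers they tend to
$\Cov(\alpha_x,\beta_y)/(\mu_x\nu_y)$ whenever $\mu_x\nu_y>0$. When $\mu_x\nu_y=0$, both sides of
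(\ref{cov}) vanish. A convergent subsequence of the vectors proves the claim.

Let $\Sigma$ be the partial covariance matrix of $P$. Its diagonal is specified, so the partial
matrices of this shape that have a positive semidefinite completion form a closed convex cone. By
duality it is enough to show that $Z\bullet\Sigma\ge0$ for every $Z\succeq0$ that vanishes on the
unspecified entries.

Write $Z$ as the Gram matrix of vectors $z_{x,a}$ and $z'_{y,b}$. Let $\Pi$ project onto the span of
the $z_{0,a}$, and $\Pi'$ onto the span of the $z'_{0,b}$. Then $\Pi z_{1,a}=0$ and $\Pi'z'_{1,b}=0$.
By Jordan's lemma, the space is an orthogonal sum of lines and planes that are invariant under both
projectors, and on each of the planes both projectors have rank one. In any one summand, the
components of our vectors therefore have the form $\alpha_x(a)w_x$ and $\beta_y(b)w'_y$, with
$\ip{w_0}{w_1}=\ip{w'_0}{w'_1}=0$. By (\ref{cov}), this summand contributes to $Z\bullet\Sigma$ the
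amount
\begin{align*}
&\sum_x\mu_x^2\|w_x\|^2+\sum_y\nu_y^2\|w'_y\|^2+2\sum_{x,y}\Cov(\alpha_x,\beta_y)\ip{w_x}{w'_y}\\
&\qquad=\Big\|\sum_x\mu_x\,u_x\otimes w_x+\sum_y\nu_y\,v_y\otimes w'_y\Big\|^2\ \ge\ 0 .
\end{align*}
Adding over the summands completes the proof.
\end{proof}

\section{Conclusion}
We have shown that a box that beats Tsirelson's bound cannot be added to the quantum correlations
without giving up local orthogonality. It remains open whether some power of such a box already
violates the principle. Theorem~\ref{tsirelson} does show what a negative answer would entail. There
would then be two boxes, each satisfying local orthogonality in all its powers, whose product violates
it.

We also do not know whether Theorem~\ref{main} holds for every graph. If it does, then local
orthogonality together with the quantum boxes would single out the almost quantum set.
Lemma~\ref{bell} is general, but we used two special features of $M$. The edges of its complement can
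be directed so that the out-neighbors of each vertex form a clique, and the associated group acts as
a lattice on hyperbolic $3$-space. Finally, our quantum box has a very large number of parties, and it
would be interesting to know whether a fixed number is enough.

\end{document}
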